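# Effective mass of the single-component repulsive Fermi gas to third order in the p-wave scattering volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiparticle effective mass of a dilute single-component Fermi gas is known through order $k_F^6$, and variational Monte Carlo results depart from this prediction already at moderate coupling. We extend the expansion by three orders, through $k_F^9$, for any finite-range repulsive potential, including hard spheres. All coefficients are obtained in closed form. They involve the $p$-wave and $f$-wave phase shifts and, at order $k_F^8$, the three-body scattering hypervolume. The term cubic in the scattering volume $v$ adds $0.5734\,(k_F^3v)^3$ to $m/m^*$, and exceeds the known quadratic term for $k_F^3v>0.08$. We also resum the two-body range corrections, and show that an $s$-wave Jastrow factor biases the variational mass already at first order.

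## I. Introduction

Identical fermions cannot collide in the $s$ wave, so a cold single-component gas is close to ideal. Its leading interaction is set by the $p$-wave scattering volume $v$, whose effects have become accessible in experiments [1,2]. The effective mass $m^*$ is a sensitive probe of this interaction, because it changes already at first order in $v$.

Ding and Zhang [3] computed $m^*$ through order $k_F^6$, including the $p$-wave effective range $R$. Bertaina, Tarallo, and Pilati [4] tested this result with quantum Monte Carlo simulations of hard and soft spheres. Their energies follow perturbation theory up to $\alpha=k_F^3v\simeq1$, whereas their masses depart from it at $\alpha\simeq0.15$. They suggested two possible causes: missing higher orders, and the trial wavefunction.

Several ingredients of the higher orders are available. Kaiser resummed the $p$-wave ladder energy [5] and evaluated third-order ring energies numerically [6]. Wang and Tan [7] defined the three-body hypervolume $D_F$ and found its thermodynamic effect. Quasiparticle properties of multicomponent gases are known through $k_F^3$, where $v$ enters linearly [8]. To our knowledge, the mass of the polarized gas has not been computed beyond Ref. [3].

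In this paper, we determine $m/m^*$ completely through $k_F^9$; the result is Eq. (17). The main step is an analytic evaluation of the third-order Landau interaction. The derivation uses the standard effective field theory of dilute Fermi gases [9], and yields an asymptotic expansion for the normal state. No simulations are reported, and all decimals are values of analytic expressions.

Section II defines the model and identifies the contributing terms, which are computed in Sec. III. Section IV presents the mass, its checks, and its resummation. Section V examines the variational wavefunction, and Sec. VI concludes. The appendices contain the three-body matching and the integrals.

## II. Model

We consider identical fermions in three dimensions with a radial, finite-range potential $V\ge0$, at density $n=k_F^3/6\pi^2$. We set $\hbar=m=1$, and also $k_F=1$ in intermediate steps. The phase shifts are expanded as

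$$-\tan\delta_1=vk^3+v_5k^5+v_7k^7+v_9k^9+\dots,\qquad -\tan\delta_3=w_7k^7+w_9k^9+\dots \tag{1}$$

In the convention of Refs. [3,4], $v_5=-v^2/2R$.

At low momenta, $V$ can be replaced by contact vertices [9]. The antisymmetrized two-body vertex, between relative momenta $\mathbf k$ and $\mathbf k'$, is

$$\Gamma=24\pi\left[v+\tfrac12v_5(k^2+k'^2)\right]\mathbf k\cdot\mathbf k'+\dots \tag{2}$$

We use dimensional regularization. Vacuum loops then only restore unitarity, and on shell $\Gamma=-(8\pi/k)\sum_{l\ \rm odd}(2l+1)\tan\delta_l\,P_l$.

The leading three-body vertex has the diagonal element $\frac D3|\mathbf p_1\times\mathbf p_2+\mathbf p_2\times\mathbf p_3+\mathbf p_3\times\mathbf p_1|^2$. Appendix A relates it to the hypervolume of Ref. [7]:

$$D=D_F+216\pi^2vv_5 . \tag{3}$$

An $N$-body vertex with $j$ derivatives has a coupling of length dimension $3N+j-5$. A diagram contributes to $m/m^*$ with a power of $k_F$ equal to the sum of these dimensions. Antisymmetry requires $j\ge2,4,6$ for $N=2,3,4$. Two-body couplings therefore have dimensions $3,5,7,\dots$, three-body couplings $8,10,\dots$, and four-body couplings at least $13$.

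Through $k_F^9$, the only contributions are thus:

- the on-shell two-body vertex at first order;
- the second-order terms $v^2$ and $vv_5$;
- the three-body vertex at first order;
- the third-order term $v^3$.

Two-body vertices that vanish on shell start at dimension 7. They drop out at first order, so they cannot enter before $k_F^{10}$.

## III. Methods

The Landau interaction $f$ is the second derivative of the energy density $\mathcal E$ with respect to the occupations of two momenta $\mathbf p,\mathbf p'$ on the Fermi surface. We define

$$z=\tfrac14|\mathbf p-\mathbf p'|^2,\qquad F=\frac{f}{2\pi^2},\qquad F_l=\int_0^1dz\,P_l(1-2z)F(z).$$

Galilean invariance gives [10]

$$m/m^*=1-F_1 . \tag{4}$$

The compressibility relation $d\mu/dk_F=k_F(1+F_0-F_1)$ will serve as a check. For a term of order $k_F^\nu$, it fixes the contribution to $E/NE_F$:

$$\epsilon_\nu=\frac{6(F_0-F_1)}{(\nu+2)(\nu+5)} . \tag{5}$$

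We write $L=\ln2$, $\ell(x)=\operatorname{artanh}x$, and $\zeta_3=\zeta(3)$. Integration by parts gives the two basic integrals

$$\Lambda_j=\int_0^1x^{2j}\ell\,dx=\frac{L+\frac12\sum_{i=1}^j1/i}{2j+1},\qquad \omega_j=\int_0^1x^{2j+1}\ell^2dx=\frac{1}{j+1}\sum_{i=0}^j\Lambda_i . \tag{6}$$

### A. First and second order

The two-body and three-body vertices give, at first order,

$$F^{(1)}=-\frac4\pi\sum_{l\ \rm odd}(2l+1)\frac{\tan\delta_l(\sqrt z)}{\sqrt z},\qquad F^{(D)}=\frac{D}{9\pi^4}\,z\left(\frac75-z\right). \tag{7}$$

A term $z^j$ in $F$ contributes $j/[(j+1)(j+2)]$ to $m/m^*$.

In the second-order energy, the term with four occupations cancels by antisymmetry, and the vacuum term vanishes. What remains is the principal-value integral

$$\mathcal E_2=\frac12\int n_1n_2n_3\,\frac{\Gamma^2}{k'^2-k^2},\qquad \mathbf k=\frac{\mathbf p_1-\mathbf p_2}2,\quad \mathbf k'=\mathbf p_3-\frac{\mathbf p_1+\mathbf p_2}2 .$$

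Varying $n_1$ and $n_2$ leaves the particle-particle loop. On the Fermi surface it equals $zJ/12\pi^2$, with $J=\frac13+z-z^{3/2}\ell(\sqrt z)$; see Eq. (12) below.

Varying $n_3$ and one other occupation leaves the particle-hole integrals

$$K_j=\frac1{\sqrt z}\,{\rm P}\!\!\int_{-1}^1\frac{d\mu}{\mu+\sqrt z}\int_0^{1-\mu^2}d\rho^2\int_0^{2\pi}\frac{d\phi}{2\pi}\,Y^j .$$

Here $(\mu,\rho,\phi)$ are cylindrical coordinates of the loop momentum, and

$$Y=\rho^2+\mu^2+2\mu\sqrt z+1-4z-2\rho\sqrt{1-z}\cos\phi .$$

With $U=2+2(1-z)\ell(\sqrt z)/\sqrt z$, polynomial division yields

$$K_2=\tfrac23(5-28z+47z^2)U+8-\tfrac{184}9z,$$

$$K_3=\tfrac14(35-265z+713z^2-739z^3)U+29-\tfrac{386}3z+161z^2 .$$

The second-order Landau function is then

$$F^{(2)}=\frac{9v^2}{4\pi^2}\left[K_2+\tfrac{32}3zJ\right]+\frac{9vv_5}{4\pi^2}\left[4zK_2+\tfrac12K_3+\tfrac{64}3z^2J+\tfrac{64}{15}z\right]. \tag{8}$$

Projecting with Eq. (6), we find

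$$-F_1^{(2)}=\frac{8(313-426L)}{315\pi^2}v^2+\frac{6318-6064L}{385\pi^2}vv_5 . \tag{9}$$

### B. Third order

Let $g=24\pi v$ and $\gamma=g/2\pi^2=12\alpha/\pi$. There are three vacuum diagrams:

$$\mathcal E_3=\frac13\int{\rm Tr}\,(gB)^3+\frac16\int{\rm Tr}\,(\Gamma\Pi)^3-\frac{gn}2\,\mathcal E_2 . \tag{10}$$

The first is the ladder, built from the particle-particle bubble $B$. The second is the ring, built from the particle-hole bubble $\Pi$.

The third is the Hartree-Fock insertion, which multiplies every energy denominator by $1+gn/2$. The variation of $n$ is isotropic, so this diagram contributes $-(\gamma/6)F_1^{(2)}$ to $F_1$.

Each derivative with respect to an occupation puts one line on shell. In the ladder and the ring, the two lines belong either to the same bubble or to different bubbles:

$$f_{pp}=g^3\,\mathbf k\cdot B^2\mathbf k+2g^3\!\int{\rm Tr}\,[B\,\delta_pB\,\delta_{p'}B],$$

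$$f_{ph}=-\Gamma\Pi\Gamma\Pi\Gamma+\int{\rm Tr}\,[\Gamma\Pi\,\Gamma\delta_p\Pi\,\Gamma\delta_{p'}\Pi]. \tag{11}$$

In the same-bubble terms, the bubbles carry the four-momentum $p+p'$ or $p-p'$, respectively. The other terms are two-loop integrals. Both external lines lie on the Fermi surface, so the loop frequency can be rotated to the imaginary axis.

Let the bubble carry momentum $2s$ and imaginary frequency $2s\xi$, and set $x=s+i\xi$. The loop measure is $(4/\pi^3)s^3ds\,d\xi$. We use

$$h=1-x^2,\qquad \lambda=\tfrac12\ln\frac{x+1}{x-1},\qquad Q=x\lambda-1,\qquad H=h\lambda+x .$$

At fixed $s$, every integrand $W$ is analytic in $x$ off the real axis. Folding the contour to the right gives

$$\int d\xi\,W=\pi\int_s^\infty dx\,\mathcal IW,\qquad \mathcal IW\equiv\frac2\pi\,{\rm Im}\,W(x+i0).$$

The arcs either vanish or give pure power divergences, which the regularization removes.

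**Ladder.** The bubble is the tensor

$$B_{ij}=\frac12\int\frac{d^3k}{(2\pi)^3}\,\frac{k_ik_j\,(1-n_{\mathbf s+\mathbf k}-n_{\mathbf s-\mathbf k})}{k^2-\kappa^2},\qquad \kappa^2=1+s^2-2sx .$$

Put $\sigma=x-s$ and $\theta=\operatorname{artanh}[(1-sx)/\kappa]$. Integrating over angles and then over $k$ gives, in units of $1/12\pi^2$,

$$B_\parallel=\kappa^3\theta-\sigma^3\lambda-\sigma^2+x\sigma+x^2-\tfrac73,$$

$$B_\perp=\kappa^3\theta-(\sigma^3+\tfrac32h\sigma)\lambda-\sigma^2-\tfrac12x\sigma+x^2-\tfrac43 . \tag{12}$$

These are the loop functions of Ref. [5] in different variables. On the Fermi surface, $\sigma=0$, $\kappa^2=z$, and $B_\perp=-J$.

The variation is $\delta_pB=-\mathbf k\mathbf k^T/[2s(x-\mu)]$, with $\mathbf k=\mathbf p-\mathbf s$ and $\mu=\hat p\cdot\hat s$. Averaging the trace over $\hat p$ and $\hat p'$ with weight $\hat p\cdot\hat p'$ gives

$$T=B_\parallel(\sigma^2Q-\tfrac13)^2+\tfrac12B_\perp(hQ+\tfrac13)^2+\tfrac12(B_\parallel+B_\perp)(\sigma H-\tfrac23)^2 .$$

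Therefore

$$\frac{F_1^{pp}}{\gamma^3}=\frac1{36}\int_0^1dz\,(1-2z)zJ^2+\frac23\int_0^1s\,ds\int_s^\infty dx\,\mathcal IT . \tag{13}$$

**Ring.** Write $y=s-i\xi$, $q=x+y=2s$, and $\Delta=x-y$. A bar denotes the replacement $x\to y$.

Let $\mathbf d$ be the mean momentum of a particle-hole pair, shifted by $-i\xi\hat q$ so that the energy denominator is $qd_\parallel$. With $e=\mathbf d^2-q^2/2$, the vertex is separable:

$$\Gamma=\frac g4\,(e+e'-2\,\mathbf d\cdot\mathbf d').$$

A bubble thus enters only through its moments of $1,\ e,\ e^2,\ d_\perp^2,\ d_\parallel^2,\ d_\parallel e$. We call them $a,b,c,u,t,r$. The moment of $d_\parallel$ vanishes. In units of $(g/4)^3$, the trace over three axially symmetric bubbles is

$$\mathcal T(1,2,3)=2b_1b_2b_3-2u_1u_2u_3-8t_1t_2t_3+\sum_{\rm cyclic}\left[b_1(a_2c_3+a_3c_2)-2a_1r_2r_3\right].$$

The table lists the moments of $\Pi$, in units of $1/4\pi^2q$. It also lists those of $\delta_p\Pi$ averaged over $\hat p$ with weights $\hat p\cdot\hat q$ (column $\Pi_1$) and $1$ (column $\Pi_0$), in units of $1/q$. We abbreviate $k=h-q^2/2$ and $N=h^2/3-q^2h/2+q^4/4$.

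| | $\Pi$ | $\Pi_1$ | $\Pi_0$ |
|---|---|---|---|
| $a$ | $H+\bar H$ | $Q-\bar Q$ | $\lambda+\bar\lambda$ |
| $b$ | $\frac12(h-q^2)H+\frac12(\bar h-q^2)\bar H+q$ | $kQ-\bar k\bar Q$ | $k\lambda+\bar k\bar\lambda+2q$ |
| $c$ | $NH+\bar N\bar H+q(\frac43-\frac89q^2+\frac13\Delta^2)$ | $k^2Q-\bar k^2\bar Q-\frac43q\Delta$ | $k^2\lambda+\bar k^2\bar\lambda+4q-2q^3$ |
| $u$ | $\frac12(hH+\bar h\bar H)+\frac13q$ | $hQ-\bar h\bar Q$ | $h\lambda+\bar h\bar\lambda+q$ |
| $t$ | $\frac23q$ | $0$ | $q$ |
| $r$ | $-\frac23q\Delta$ | $\frac23q$ | $-q\Delta$ |

In what follows, $a,b,c,u$ without indices refer to $\Pi$. The projection on $\hat p\cdot\hat p'$ also has two transverse components. For the weight $\hat p_1$, the only nonzero moments are those of $d_1$ and $d_1e$, which equal $a/2$ and $(b+u)/2$. Adding these components, the two-loop integrands for $l=0$ and $l=1$ are

$$S_0=\mathcal T(\Pi,\Pi_0,\Pi_0),\qquad S_1=\mathcal T(\Pi,\Pi_1,\Pi_1)-a\left[ac+(b+u)(3b-u)\right].$$

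The same-bubble term involves

$$C(z)=\frac8z\left[(ka+b)(kb+c)-hu^2\right]_{x=y=\sqrt z} .$$

We obtain

$$\frac{F_l^{ph}}{\gamma^3}=-\frac1{4096}\int_0^1dz\,P_l(1-2z)\,C+\frac{\mathcal L[S_l]}{256},\qquad \mathcal L[W]=\int_0^\infty dx\int_{-x}^xdy\,\mathcal IW . \tag{14}$$

**Evaluation.** Appendices B and C evaluate Eqs. (13) and (14). Besides $L$, $\pi^2$, and $\zeta_3$, one further constant occurs:

$$M=\int_0^{\pi/2}\operatorname{artanh}(\cos\phi)\operatorname{artanh}(\sin\phi)\,d\phi=0.9091913\ldots \tag{15}$$

The contributions to $F_1/\gamma^3$ are:

| Term | Closed form | Value |
|---|---|---|
| Ladder, same bubble | $\frac{11-702L}{170100}$ | $-0.0027959$ |
| Ladder, two-loop | $\frac{22097\pi^2}{10886400}+\frac{317M}{23040}-\frac{48416663L}{1143072000}-\frac{18027073}{3429216000}$ | $-0.0020739$ |
| Ring, same bubble | $-\frac{7\zeta_3}{512}+\frac{31L}{5670}-\frac{27707}{2177280}$ | $-0.0253702$ |
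| Ring, two-loop | $-\frac{1403\pi^2}{4354560}+\frac{566353L}{17860500}+\frac{270379}{428652000}$ | $0.0194304$ |
| Insertion | $\frac{313-426L}{34020}$ | $0.0005208$ |

Their sum contributes $c_3\alpha^3$ to $m/m^*$, with

$$c_3=\frac1{\pi^3}\left[\frac{189}8\zeta_3-\frac{951}{40}M-\frac{4131}{1400}\pi^2+\frac{24951511}{661500}\ln2+\frac{13865203}{992250}\right]=0.57340 . \tag{16}$$

## IV. Analysis of the effective mass

Combining Eqs. (3), (4), (7), (9), and (16), we arrive at the main result:

$$\boxed{\begin{aligned}\frac m{m^*}={}&1+\frac{2v}\pi k_F^3+\frac{2v_5}\pi k_F^5+\frac{8(313-426\ln2)}{315\pi^2}v^2k_F^6+\frac{3(3v_7+7w_7)}{5\pi}k_F^7\\&+\left[\frac{6934-6064\ln2}{385\pi^2}\,vv_5+\frac{D_F}{135\pi^4}\right]k_F^8\\&+\left[\frac{8(3v_9+7w_9)}{15\pi}+c_3v^3\right]k_F^9+O(k_F^{10}).\end{aligned}} \tag{17}$$

The terms through $k_F^6$ are those of Ref. [3]. The terms linear in the two-body parameters follow from the usual forward-scattering formula, Eq. (7), and the $D_F$ term is implicit in Eq. (44) of Ref. [7]. The coefficients of $vv_5$ and $v^3$, which complete orders eight and nine, are new.

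### A. Checks

*Second order.* Equation (8) obeys the Pauli sum rule $F^{(2)}(0)=\int_0^1[F^{(1)}]^2dz$, since both sides equal $(48v^2+72vv_5)/\pi^2$. Through Eq. (5), it also reproduces the known energy coefficient $(2066-312L)/1155\pi^2$ [3,5].

*Ring.* Equation (14) gives $F_0^{ph}=0.0400869\,\gamma^3$ and $F_1^{ph}=-0.0059398\,\gamma^3$. Equation (5) then predicts a ring energy $0.00179325\,\gamma^3$. Evaluating this energy directly, as $\gamma^3\mathcal L[\mathcal T(\Pi,\Pi,\Pi)]/1024$, gives the same number. In our normalization, Kaiser's numerical result is $\gamma^3\mathcal N_{10}/56\pi=0.00179324\,\gamma^3$, with $\mathcal N_{10}=0.315484$ from Eq. (26) of Ref. [6].

*Constant vertex.* With a momentum-independent vertex, the same reductions and Eq. (5) give the $s$-wave ladder and ring constants $1.17162$ and $2.79505$. Both agree with Eq. (1) of Ref. [6]. The first involves $M$ and tests the integrals of Appendix B.

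### B. Size of the corrections

The coefficient of $\alpha^2$ in Eq. (17) is only $0.0456$, because $313$ and $426\ln2$ nearly cancel. The cubic term overtakes it at $\alpha=0.08$. The smallness of the quadratic term is therefore not a sign of convergence.

For hard spheres of diameter $R_S$, the phase shifts give

$$(v,v_5,v_7,v_9,w_7,w_9)=\left(\tfrac13,-\tfrac15,\tfrac17,-\tfrac8{81},\tfrac1{1575},-\tfrac1{10125}\right)$$

in units of $R_S$. With $\eta=k_FR_S$ and $d=D_F/(135\pi^4R_S^8)$, Eq. (17) becomes

$$\frac m{m^*}=1+0.21221\eta^3-0.12732\eta^5+0.00507\eta^6+0.08270\eta^7+(d-0.04791)\eta^8-0.02918\eta^9+\dots$$

At $\alpha=0.15$, the $\eta^7$ term is $0.013$, twelve times the last term of Ref. [3]. At this coupling, the three potentials of Ref. [4] have $\eta=0.77$, $1.22$, and $1.53$. The discrepancy thus appears where the expansion in the range ceases to be accurate.

### C. Resummation of the range corrections

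The terms linear in the phase shifts can be kept to all orders:

$$\frac m{m^*}\simeq1+\frac8\pi\sum_{l\ \rm odd}(2l+1)\int_0^1ds\,(1-2s^2)\,\delta_l(k_Fs)+0.0456\,\alpha^2+\left(0.7187\,vv_5+\frac{D_F}{135\pi^4}\right)k_F^8+0.7432\,\alpha^3 . \tag{18}$$

Using $\delta_l$ instead of $\tan\delta_l$ avoids poles and shifts $c_3$ by $8/15\pi$. Equation (18) agrees with Eq. (17) through $k_F^9$. It is also exact to first order in a weak potential at every density. In that limit it reduces to the Hartree-Fock result

$$\frac m{m^*}-1=\frac{2k_F}\pi\int_0^\infty V(r)\,j_1^2(k_Fr)\,r^2dr>0 .$$

For a weak soft sphere, truncation at $k_F^6$ gives $(2\alpha/\pi)(1-\eta^2/7)$ instead. This has the wrong sign for $\eta>\sqrt7$, however small $\alpha$ is. The downturn of the formula of Ref. [3] is therefore an artifact of truncation in this limit.

For hard spheres, the $l=1$ integral in Eq. (18) equals

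$$\frac8\pi\left[\arctan\eta+\frac1\eta-\left(\frac3{2\eta}+\frac1{\eta^3}\right)\ln(1+\eta^2)\right].$$

This is $0.071$ at $\alpha=0.15$ and $0.180$ at $\alpha=0.5$. Reference [3] gives $0.063$ and $0.079$ for $m/m^*-1$ at these couplings. At the larger one, the remaining terms of Eq. (18) are no longer small, and we claim no controlled accuracy there.

## V. Role of the pair factor in variational calculations

The masses of Ref. [4] are variational. They use a plane-wave determinant multiplied by a pair factor $\varphi(r)$, which reaches 1 at a healing length $\bar R$.

For $k_F\bar R\ll1$, the leading cluster term of the energy is the Hartree-Fock energy of the potential $\varphi'^2+V\varphi^2$. Consequently,

$$\left(\frac m{m^*}\right)_{\rm var}=1+\frac2\pi k_F^3v_J+\dots,\qquad v_J=\frac19\int_0^\infty(\varphi'^2+V\varphi^2)\,r^4dr .$$

The minimum of $v_J$ is $v$, attained by the zero-energy $p$-wave solution divided by $r$ [11]. Reference [4] uses the $s$-wave solution instead, so $v_J>v$.

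For hard spheres, this choice is $\varphi\propto\sin[K(r-R_S)]/r$. Put $\tau=K\bar R$ and $\beta=KR_S$. The condition $\varphi'(\bar R)=0$ gives $\beta=\tau-\arctan\tau$, and the integral is elementary:

$$\frac{v_J}v=\frac{(1+\tau^2)(2\tau^3-2\beta^3-15\beta)+3\tau^3}{36\beta^3} . \tag{19}$$

Its minimum is $1.164$, at $\bar R\simeq2.4R_S$. Even with an optimized healing length, this trial function overestimates the low-density slope of $m/m^*$ by 16%. A $p$-wave pair factor with a large healing length removes this bias.

## VI. Conclusion

The effective mass of the dilute single-component Fermi gas has been determined through $k_F^9$, three orders beyond Ref. [3], with all coefficients in closed form. Both sources of error suggested in Ref. [4] are present. The truncated series omits large range corrections and a large cubic term, and the variational estimate is biased at first order.

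We have not compared with the Monte Carlo data point by point, so we do not claim that these effects account for the whole discrepancy. We have also not computed $D_F$ for hard spheres. It can be obtained from a three-body calculation, or from the equation of state, to which it adds $D_Fk_F^8/450\pi^4$ in units of $E_F$ [7]. With $D_F$ known, Eq. (17) is a parameter-free benchmark for simulations with improved trial functions.

## Appendix A: Three-body matching

Let $\mathbf s$ and $\mathbf R$ be Jacobi coordinates, with conjugate momenta $\mathbf k_s$ and $\mathbf k_R$, and let $\varrho^2=R^2+3s^2/4$. Reference [7] defines $D_F$ through the term $-9\sqrt3D_F\Psi_0/(4\pi^3\varrho^8)$ in the zero-energy wavefunction, where $\Psi_0=\mathbf s\times\mathbf R$.

The free Green function is $\sqrt3/(8\pi^3\varrho^4)$. This term is therefore generated by a source $-D_F\,\mathbf k_s\times\mathbf k_R$ in momentum space. The three-body vertex supplies $-D\,\mathbf k_s\times\mathbf k_R$.

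The only other source of length dimension 8 comes from two successive pair collisions. Equation (2) is the antisymmetrized form of the local potential $\tilde V(q)=-6\pi vq^2-\frac32\pi v_5q^4$. With $\chi(k)=12\pi v+6\pi v_5k^2$, its second Born term gives, for each final pair, the source

$$\mathbf k_s\times\mathbf k_R\sum_\pm\chi(|\mathbf k_s\pm\mathbf k_R/2|)\,\frac{\chi(k_R)}{k_R^2} .$$

The $vv_5$ part of the sum is $144\pi^2vv_5(\frac54+k_s^2/k_R^2)$.

A term proportional to the kinetic energy $k_s^2+\frac34k_R^2$ cancels the propagator and changes the wavefunction only at $\mathbf s=0$. We may thus replace $k_s^2$ by $-\frac34k_R^2$. The three pairs then give $216\pi^2vv_5\,\mathbf k_s\times\mathbf k_R$, which establishes Eq. (3).

## Appendix B: Ladder integrals

The first term of Eq. (13) follows from Eq. (6). In the second, we integrate over $\sigma$ at fixed $x$ and split the double integral as $\mathcal A+\mathcal B+\mathcal C$.

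For $x<1$, $\theta$ is real and $\lambda=\ell-i\pi/2$. Hence

$$\mathcal I\lambda=-1,\qquad \mathcal I\lambda^2=-2\ell,\qquad \mathcal I\lambda^3=\pi^2/4-3\ell^2 .$$

For $x>1$, the only imaginary part is $\mathcal I(\kappa^3\theta)=\kappa^3$, on $\sqrt{x^2-1}<\sigma<x$. We write $X=x^2$.

**Terms without $\theta$.** These give $\mathcal A=\int_0^1dx\,\mathcal I\sum_{i=1}^3A_i(x\lambda)^i$, with

$$\begin{aligned}A_3&=(-819X+2211X^2-1965X^3+503X^4)/5040,\\A_2&=(-1190X+2289X^2-1420X^3+347X^4)/5040,\\A_1&=\tfrac{20}{27}X+(-8960X^2+7935X^3-2203X^4)/5040 .\end{aligned}$$

Equation (6) yields $\mathcal A=-0.0181662$.

**Terms with $\theta$.** We have $\kappa^2=h+\sigma^2$ and $\partial_\sigma\theta=1/[(x-\sigma)\kappa]$. Any polynomial $p(\sigma)$ can be written as $p=\mathsf a+\kappa^2\mathsf q'+\sigma\mathsf q$, with a constant $\mathsf a$ and a polynomial $\mathsf q$. For $x<1$, integration by parts gives

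$$\int_0^x\frac{p\,\theta}\kappa\,d\sigma=\mathsf a\,\mathcal D+\mathsf b\,E+\mathsf e\,G+\mathsf r ,$$

where

$$\mathsf b=\mathsf q(x),\qquad \mathsf e=-\mathsf q(0),\qquad \mathsf r=\int_0^x\frac{\mathsf q(x)-\mathsf q(\sigma)}{x-\sigma}\,d\sigma ,$$

$$E=\ln\frac2{x\sqrt h},\qquad G=\sqrt h\,\ell(\sqrt h),\qquad \mathcal D=\int_0^x\frac\theta\kappa\,d\sigma .$$

The substitution $\sigma=\sqrt h\sinh\phi$ gives $\theta=\ln[\cosh\frac{\ell+\phi}2/\sinh\frac{\ell-\phi}2]$, and hence $\mathcal D'=E/h$. For $x>1$, the corresponding formula is $\int p\,d\sigma/\kappa=\mathsf a\lambda+\mathsf b$.

Write the coefficient of $\kappa^3\theta$ in $T$ as $\sum_iZ_i\lambda^i$, and take $p=(x-\sigma)\kappa^4Z_i$. The resulting polynomials are

$$\begin{aligned}
\mathsf a_2&=x(27h^4-35h^5)/128,\qquad \mathsf e_2=(79h^4-115h^5)/630,\\
\mathsf b_2&=\tfrac1{72}-\tfrac{41}{1008}h+\tfrac{529}{6720}h^2+\tfrac{13}{384}h^3-\tfrac{29}{96}h^4+\tfrac{35}{128}h^5,\\
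\mathsf r_2&=X(892X^4+1582hX^3+2427h^2X^2+2687h^3X+792h^4)/40320,\\
\mathsf a_1&=\tfrac16h^3-\tfrac{51}{64}h^4+\tfrac{35}{64}h^5,\qquad \mathsf e_1=x(\tfrac{13}{35}h^3-\tfrac{23}{63}h^4),\\
\mathsf b_1&=x(-\tfrac{11}{252}+\tfrac{199}{2520}h-\tfrac7{96}h^2-\tfrac{83}{192}h^3+\tfrac{35}{64}h^4),\\
\mathsf r_1&=x(-3908X^4-6714hX^3-6489h^2X^2+883h^3X+5040h^4)/60480,\\
\mathsf a_0&=x(\tfrac{11}{48}h^2-\tfrac5{16}h^3+\tfrac{35}{128}h^4),\\
\mathsf b_0&=\tfrac5{126}-\tfrac1{63}h-\tfrac{19}{64}h^2+\tfrac{155}{384}h^3-\tfrac{35}{128}h^4 .
\end{aligned}$$

The two remaining pieces are

$$\mathcal B=\int_0^1dx\sum_{i=1}^2(\mathsf a_i\mathcal D+\mathsf b_iE+\mathsf e_iG+\mathsf r_i)\,\mathcal I\lambda^i,\qquad \mathcal C=\int_1^\infty dx\sum_{i=0}^2(\mathsf a_i\lambda+\mathsf b_i)\lambda^i .$$

In $\mathcal B$, we lower the powers of $h$ by parts, using $(xh^\nu)'=(2\nu+1)h^\nu-2\nu h^{\nu-1}$. This leaves Eq. (6) and the following integrals over $[0,1]$:

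$$\int\mathcal D=\frac{L^2}2+\frac{\pi^2}8,\qquad \int\ell E=\frac{L^2}2+2L-\frac{\pi^2}{24},\qquad \int\ell G=\frac M2,$$

$$\int xh^jG=\Lambda_{j+1},\qquad \int xh^jE=\frac1{2j+2}\left[L+\frac12\sum_{i=1}^{j+1}\frac1i+\frac1{2j+2}\right].$$

The $L^2$ terms cancel, and $\mathcal B=0.0136998$.

The integral $\mathcal C$ converges, so we may take its finite part term by term. Let $\mu_j=\int_0^1h^jdx$. On $[1,\infty)$, the finite parts are

$$\int h^j=-\mu_j,\qquad \int h^j\lambda^2=\mu_j\left(\frac{\pi^2}6+\frac12\sum_{i=1}^j\frac1{i^2}\right),\qquad \int xh^j\lambda^i=\frac{i}{2j+2}\int h^j\lambda^{i-1}\quad(i=1,3).$$

They give $\mathcal C=0.0013556$. The exact value of $\frac23(\mathcal A+\mathcal B+\mathcal C)$ is the two-loop ladder entry in Sec. III B.

## Appendix C: Ring integrals

The same-bubble integrand is

$$C=\left(8-\tfrac{332}3z+\tfrac{1360}3z^2-\tfrac{1820}3z^3\right)U^2+\left(64-\tfrac{1376}3z+\tfrac{7136}9z^2\right)U+\tfrac{640}9-\tfrac{1856}9z .$$

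It is integrated over $[0,1]$ with

$$\int z^jU=\frac2{j+1}+4(\Lambda_j-\Lambda_{j+1}),\qquad \int z^jU^2=4\int z^jU-\frac4{j+1}+8(\omega_{j-1}-2\omega_j+\omega_{j+1}),$$

where $\omega_{-1}=7\zeta_3/8$.

The two-loop integrands are odd under $(x,y)\to(-x,-y)$. Their divergences are consequently odd powers of the cutoff on $q$, with no logarithm, and dimensional regularization amounts to taking the finite part. By the same parity, cutting off $x$ instead of $q$ changes no finite term.

The functional $\mathcal L$ is symmetric under $x\leftrightarrow y$. Indeed, folding the contour to the left instead of the right changes the result by the residue at infinity. This residue is a polynomial in $q$, whose finite-part integral vanishes.

It therefore suffices to treat monomials with at most one factor $\bar\lambda$, which equals $\ell(y)+i\pi/2$ for $|y|<1$. For even $\beta$,

$$\mathcal L[x^\nu y^\beta\lambda^i]=\frac2{\beta+1}\int_0^1x^{\nu+\beta+1}\,\mathcal I\lambda^i\,dx,$$

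$$\mathcal L[x^\nu y^\beta\lambda^i\bar\lambda]=\frac2{\beta+1}\left[\int_0^1x^{\nu+\beta+1}\,{\rm Re}\,\lambda^i\,dx+\int_1^\infty x^\nu\lambda^i\,dx\right].$$

For odd $\beta$, the first expression vanishes and

$$\mathcal L[x^\nu y^\beta\lambda^i\bar\lambda]=\frac2{\beta+1}\int_0^1x^\nu\Big[(x^{\beta+1}-1)\ell+\sum_{j\ {\rm odd}\,\le\beta}\frac{x^j}j\Big]\,\mathcal I\lambda^i\,dx .$$

With $o_j=j^{-1}\sum_{i=1}^j(2i-1)^{-1}$, the required finite parts are

$$\int_1^\infty x^{2j}dx=-\frac1{2j+1},\qquad \int_1^\infty x^{2j+1}\lambda\,dx=-\frac{o_{j+1}}2,\qquad \int_1^\infty x^{2j}\lambda^2dx=\frac{\pi^2/6-o_1-\dots-o_j}{2j+1}.$$

We expand $S_1$ in $H,\bar H,Q,\bar Q$, and group each product with its mirror image. The contributions to $\frac12\mathcal L[S_1]$ are:

| From $\mathcal T(\Pi,\Pi_1,\Pi_1)$ | Value | From the transverse term | Value |
|---|---|---|---|
| $HQ^2$ | $2.135282$ | $H^3$ | $0.363801$ |
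| $\bar HQ^2,\ Q^2$ | $-0.227009$ | $H^2\bar H,\ H^2$ | $-1.198134$ |
| $HQ\bar Q$ | $2.314800$ | $H\bar H$ | $-0.715481$ |
| $Q\bar Q$ | $-0.778756$ | $H$ | $64/81$ |
| $HQ$ | $-4/9$ | | |
| $\bar HQ,\ Q$ | $4/81$ | | |
| $H$ | $16/81$ | | |

Their sum gives $\mathcal L[S_1]=4.97419$, whose exact value, divided by 256, is the two-loop ring entry in Sec. III B. The same rules give $\mathcal L[S_0]=5.87948$ and $\mathcal L[\mathcal T(\Pi,\Pi,\Pi)]=1.83629$, which enter the check in Sec. IV A.
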